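# Deterministic de Broglie Wave-Front Engineering near the Speed Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a uniform state-dependent force $F$ and a uniform laser field can convert *any* known one-dimensional state of a free two-level atom into *any* other, with no measurement and with a fidelity approaching one. For states of spatial extent $X$ and momentum extent $P$, the duration is of the order of the classical transport time $P/F+\sqrt{MX/F}$, multiplied by the fourth power of a logarithm. Up to this factor the duration is optimal. An arbitrary wave function in a suitable box of $N$ phase-space cells can thus be made in a time that grows only as $N^{1/3}\ln^4N$. The derivation retains the kinetic energy and all orders in the laser field.

---

Recipes for preparing a prescribed quantum state were first developed for oscillators. The early ones relied on favorable measurement outcomes [1]. Law and Eberly [2] removed the measurements by using a two-level system to move amplitude along the Fock ladder. State-dependent displacements and qubit rotations are also universal, with sequences usually found numerically [3]. For these operations, optimal durations are known for cat states with a fixed prime number of components [4]. They are also known for loading a register of $\log_2N$ qubits into one mode, which without squeezing takes a total displacement of order $\sqrt N$ [5].

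For a free atom, Olshanii, Dekker, Herzog, and Prentiss [6], building on the work of Thomas [7], showed that a chirped pulse of duration $T$ in a field gradient extracts from a plane wave any state whose momenta fit in a window $FT$. Their result is of first order in the field, so the transfer probability must be small and success must be certified by a measurement. Wigley *et al.* [8] designed strong pulses in the same geometry to create solitons. Those pulses are meant for atoms that barely move, and they shape the density by discarding atoms. Other approaches require adjustable potentials, either optimized numerically [9] or of unbounded strength [10].

In this paper we keep the Hamiltonian of Ref. [6] and dispense with the measurement, the weak-field approximation, and the special initial state. We know of no earlier method that reaches an arbitrary state of this system deterministically in a nearly minimal time.

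Consider an atom of mass $M$ that feels a force $F$ in the internal state $|2\rangle$ and none in $|1\rangle$. A laser couples the two states with a complex amplitude $V(t)$. We remove the mean force $F/2$ by using a frame with origin at $F(T-t)^2/4M$. This frame coincides with the laboratory frame at the final time $T$, so it only fixes how the initial packet is launched. After a known chirp is absorbed into $V$, the Hamiltonian in units $\hbar=M=F=1$ is

$$
H=\frac{p^2}{2}-\frac{z\sigma_z}{2}+V(t)\sigma_++V^*(t)\sigma_- ,\tag{1}
$$

where $\sigma_z=|2\rangle\langle2|-|1\rangle\langle1|$. We call the internal state the spin, and we use finitely many instantaneous spin rotations. Short pulses of fixed area converge strongly to such rotations, so in the end they can be replaced by bounded fields with arbitrarily small error.

Throughout, $S$ is a large number and $\ell=20\ln S$. The symbols $C$, $c$, and the constants in $O(\cdot)$ are positive absolute constants. "Negligible" means smaller than any power of $1/S$. The *leaks* $\lambda_z,\lambda_p$ of a state from the box $|z|\le X$, $|p|\le P$ are the norms of its parts with $|z|>X$ and with $|p|>P$.

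Let us first see what no pulse can do. For $P,t\le S^2$, any evolution of duration $t$ changes the box and the leaks by at most

$$
\begin{aligned}
P&\to P+t/2, & \lambda_p&\to\lambda_p,\\
X&\to X+(P+2\ell)t+\ell+t^2/4,\quad & \lambda_z&\to\lambda_z+\lambda_p+\text{negligible}.
\end{aligned}\tag{2}
$$

Indeed, the Dyson series in $V$ shows that the propagator is $We^{-itp^2/2}$. Here the unitary $W$ is a superposition of translations by at most $t/2$ in $p$ and $t^2/4$ in $z$. These two terms are absent from (2) in free flight.

To treat the free flight, let $f(p)$ be the indicator of $|p|\le P+\ell$ convolved with a unit Gaussian. Up to a negligible term,

$$
\|\psi-f(p)\,1_{|z|\le X}\,\psi\|\le\lambda_z+\lambda_p .\tag{3}
$$

The operator $e^{-itp^2/2}f(p)$ is a convolution in $z$. Its kernel is an integral of Gaussians of width $\sqrt{1+t^2}$, centered within $(P+\ell)t$ of the origin. The kernel therefore has negligible $L^1$ norm beyond $(P+2\ell)t+\ell$, which gives (2).

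Thus in a time $S$ an atom explores at most a box with $P\sim S$ and $X\sim S^2$. We want to reach every state in that box almost as quickly.

Two known tools will be needed. The first is the state-dependent displacement. If $\pi$ pulses give the force a sign $\varsigma(t)=\pm1$, the interaction-picture propagator is, up to a phase,

$$
D(k,x)=e^{i(kz+xp)\sigma_z/2},\qquad k=\int\varsigma\,dt,\quad x=\int\varsigma\,t\,dt .
$$

Two opposite intervals of length $\sqrt{|x|}$ give $D(0,x)$ at any starting time. An interval of length $|k|$ gives $k$ together with an unwanted $x$ of size at most $|k|t$, which can then be canceled. A product of rotations and factors $D(k_j,x_j)$ thus takes a time $t\le\sum_j\big(|k_j|+2\sqrt{|x_j|+|k_j|t}\big)$. Hence

$$
t\le4\sum_j\sqrt{|x_j|}+6\Big(\sum_j\sqrt{|k_j|}\Big)^2 .\tag{4}
$$

The physical propagator is *exactly* this product followed by $e^{-itp^2/2}$. The sign pattern $+,-,-,+$ has $k=x=0$, so the duration can be padded to any larger value.

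The second tool is the Shinnar–Le Roux theorem [11], also known from quantum signal processing [12]. Let $\alpha(w),\beta(w)$ be polynomials of degree at most $q$ with $|\alpha|^2+|\beta|^2=1$ on $|w|=1$. Then $q$ factors $\mathrm{diag}(w^{1/2},w^{-1/2})$, interleaved with suitable constant rotations, give the SU(2) matrix with first column $w^{-q/2}(\alpha,\beta)$. We use $w=e^{i\kappa z}$ or $w=e^{i\kappa p}$.

By the Fejér–Riesz theorem we may prescribe $|\alpha|^2-|\beta|^2=G$, where $G$ is any real trigonometric polynomial of degree $q$ with $|G|\le1$. The resulting rotation $U_G$ obeys

$$
U_G^\dagger\sigma_zU_G=G\sigma_z+\text{off-diagonal terms}.\tag{5}
$$

Realizing a detailed pattern $G(z)$ exactly, through (4), is too slow. One can instead simply wait a time $\kappa$ between the rotations. We call this pulse train a *mask*. It lasts only $q\kappa$, but it acts as intended only on a narrow range of velocities. We will aim masks at the fastest atoms and arrange that their effect on the others does not matter. The plan resembles stochastic cooling [13], with knowledge of the wave function replacing the measurement.

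A pure state has a well-defined spin direction at each point of phase space, but the force can slow the atoms only if these directions have a net alignment. A mask switches columns of phase space, and a momentum-dependent rotation switches rows. This suggests a classical problem:

> Given a real array $K_{ir}$ with $n$ rows $r$, choose column signs $u_i$ and row signs $v_r$ to make $\sum u_iv_rK_{ir}$ large.

This is the problem of "unbalancing lights" [14]. For random $v_r$, the Khintchine and Cauchy inequalities show that $|\sum_rv_rK_{ir}|$ has mean at least $\sum_r|K_{ir}|/\sqrt{3n}$. Taking $u_i$ to be the sign of the column sum, we find signs with

$$
\sum_{i,r}u_iv_rK_{ir}\ge\frac{1}{\sqrt{3n}}\sum_{i,r}|K_{ir}| .\tag{6}
$$

The number of columns does not enter. Although $z$ and $p$ do not commute, the following quantum version holds.

> **(A)** Let $\chi$ be a normalized state with momenta in an interval of length $nb$, with $n$ large. There are a real trigonometric polynomial $G(z)$, with $|G|\le1$ and wave numbers at most $b$, and a momentum-dependent rotation $R(p)$ such that
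> $$|\langle\chi|R^\dagger U_G^\dagger\sigma_zU_GR|\chi\rangle|\ge c\,n^{-1/2}(\ln n)^{-3/2}.\tag{7}$$
> Besides constant rotations, $R$ contains one factor $D(0,x)$ with $|x|\le C/b$ and at most $Cn$ such factors with $|x|\le2\pi/(nb)$.

To prove (A), rescale $z$ and $p$ canonically so that $b=1$. Let $\mathbf w(z,p)$ be the Wigner function of the spin density. Let $\xi(z,p)$ be the two-component overlap of $\chi$ with a coherent state of position width $a$. Then $\mathbf m=\xi^\dagger\boldsymbol\sigma\xi/2\pi$ is $\mathbf w$ convolved with a Gaussian.

Purity enters through $|\xi^\dagger\boldsymbol\sigma\xi|=\xi^\dagger\xi$, which gives $\|\mathbf m\|_1=1$. Differentiating the coherent state and using the Cauchy inequality gives $\|\partial_z\mathbf m\|_1\le C/a$ and $\|\partial_p\mathbf m\|_1\le Ca$.

Fix a real, even Schwartz function $h$ whose Fourier transform is supported in $[-\frac34,\frac34]$ and obeys $\sum_j\hat h(x-j)=1$. Convolution with $h(z)\,Jh(Jp)$ changes $\mathbf m$ by at most $C/a+Ca/J$ in $L^1$. Choose the constants $a$ and $J$ to make this less than $1/2$. The smoothed function is the sum of its convolutions with $e^{ijp}h(p)$ over integers $|j|\le J$. By Young's inequality, one such $j$ and one spin component, which we rotate to $y$, satisfy

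$$
\|(e^{-ijp}w_y)*(h\otimes h)\|_1\ge c .
$$

Since $w_y$ is the real part of $w_\perp=w_y+iw_z$, the same bound holds for $w_\perp$, with $j$ or $-j$. The operator $e^{\pm ijp\sigma_x/2}$ displaces the two $\sigma_x$ components oppositely. For the proper sign it multiplies $w_\perp$ by exactly the required phase. Apply it, and rotate about the $x$ axis if necessary. The new state $\chi'$ has the same momentum support, and its Wigner function obeys $\|w'_y*(h\otimes h)\|_1\ge c$.

Next take a real, even Schwartz function $A$ with $\hat A=1$ on $[-\frac34,\frac34]$ and $\hat A=0$ outside $[-1,1]$. Define

$$
K(z_0,p_0)=\tfrac12\langle\chi'|\{A(z-z_0),A(p-p_0)\}\,\sigma_y|\chi'\rangle .
$$

Its Fourier transform is $\hat A(k)\hat A(x)\cos(kx/2)\,\hat w'_y(k,x)$. The cosine does not vanish for $|k|,|x|\le1$. Hence $w'_y*(h\otimes h)$ is the convolution of $K$ with a fixed Schwartz function, and $\|K\|_1\ge c_0$ for an absolute $c_0>0$. On some shifted unit lattice, therefore, $\sum_{i,r}|K(z_i,p_r)|\ge c_0$.

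A row at distance $y$ from the momentum interval contributes at most $C\|A(p-p_r)\chi'\|\le C(1+y)^{-2}$. So the rows outside a block of $n'$ consecutive ones, with $n\le n'\le n+C$, contribute less than $c_0/3$ in total. Add together the rows that are congruent modulo $n'$. The resulting array still has absolute sum at least $c_0/3$, and we apply (6) to it. Because the sum converges, the column signs can be made periodic, with a long period, at an arbitrarily small loss.

Now set $G=\sum_iu_iA(z-z_i)$ and $\Gamma=\sum_rv_rA(p-p_r)$, each divided by $\sup_z\sum_i|A(z-i)|$. These functions are periodic and band-limited, hence trigonometric polynomials. They are bounded by one, and

$$
|\langle\chi'|\{G(z),\Gamma(p)\}\,\sigma_y|\chi'\rangle|\ge c/\sqrt n .\tag{8}
$$

It remains to turn $\Gamma$ into a rotation. For real $|\epsilon|\le1/2$ put

$$
R_\epsilon=\begin{pmatrix}\alpha_\epsilon&i\epsilon\Gamma\\ i\epsilon\Gamma&\alpha_\epsilon^*\end{pmatrix},\qquad
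\ln\alpha_\epsilon=-\sum_{j\ge1}\frac{\epsilon^{2j}}{j}\,\Pi(\Gamma^{2j}),
$$

where $\Pi$ keeps the positive harmonics and half of the constant one. This $\alpha_\epsilon$ is the Fejér–Riesz polynomial factor of $1-\epsilon^2\Gamma^2$ without zeros in the unit disk. The Shinnar–Le Roux theorem therefore builds $R_\epsilon$ from $4\deg\Gamma\le Cn$ factors $D(0,2\pi/n')$.

On polynomials of degree $q$, the map $\Pi$ increases the supremum norm by at most a factor $C\ln(q+2)$. Thus $|\ln\alpha_\epsilon|\le C|\epsilon|^2\ln n$ even for complex $|\epsilon|\le1/2$, and the same holds for the conjugate series. It follows that

$$
\Phi(\epsilon)=\langle\chi'|R_\epsilon^\dagger\,G\sigma_z\,R_\epsilon|\chi'\rangle
$$

extends to an analytic function bounded by $C$ in the disk of radius $\rho=(\ln n)^{-1/2}$. Moreover, $|\Phi'(0)|$ is the left side of (8).

On $[-\rho/2,\rho/2]$, the Taylor polynomial of degree $\lceil\log_2n\rceil$ differs from $\Phi$ by at most $C/n$. Bernstein's inequality for this polynomial gives

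$$
|\Phi'(0)|\le C(\ln n)^{3/2}\Big(\max_{[-\rho/2,\,\rho/2]}|\Phi|+C/n\Big).
$$

Some real $\epsilon$ therefore has $|\Phi(\epsilon)|\ge cn^{-1/2}(\ln n)^{-3/2}$. Finally, a $\pi$ rotation about the $z$ axis after $R_\epsilon$ reverses the off-diagonal terms of (5). Either with it or without it we obtain (7). This proves (A).

We now use (A) to compress the momentum distribution. Set $b=\ell^{-1.1}$ and $n=2\ell/b$, and define

$$
E=\langle\psi|\cosh p|\psi\rangle,\qquad \mathbf s=\langle\psi|\boldsymbol\sigma\sinh p|\psi\rangle .
$$

Free flight and momentum-dependent rotations conserve $E$, and constant rotations also conserve $|\mathbf s|$. Under (1) we have exactly $\dot E=s_z/2$.

Suppose that $\|\psi\|\le1$ and $E\le e^P$, with $P\ge\ell^3$. The part of $\psi$ with $|p|>P+\ell$ has norm at most $\sqrt2\,S^{-10}$. We omit it when designing the later pulses and count its norm as an error; no atoms are physically removed. If now $E\le e^{P-b^2}$, nothing needs to be done.

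Otherwise, all but a fraction $O(e^{-\ell})$ of $E$ lies in the two layers $|p\mp P|\le\ell$. By mirror symmetry we may assume that the upper layer carries at least $E/3$. By (4), every rotation allowed in (A) fits in a common duration $t_1=C\ell^{1.6}$. Apply (A) to

$$
\chi\propto e^{p/2}\,e^{-it_1p^2/2}\,1_{|p-P|\le\ell}\,\psi .
$$

One cycle, computed in advance from the known wave function, runs as follows:

1. Apply $R(p)$, with its duration padded to $t_1$.
2. Apply the mask for $G$, which lasts at most $b$, chirped so that its pattern travels at velocity $P$. The moving resonance is the idea of Ref. [6]. As soon as $|\mathbf s|\ge2bE$, interrupt the mask and go to step 4.
3. Apply either nothing or $R'=e^{i\pi(p-P)\sigma_x/4P}$, whichever gives the larger $|\mathbf s|$.
4. Rotate $\mathbf s$ to the negative $z$ axis and wait a time $t_2$, where $\tanh(t_2/2)=2b$.

We claim that $|\mathbf s|\ge2bE$ whenever step 4 begins. Only an uninterrupted mask needs discussion.

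Let $\psi_+(t)$ be the part of the state that starts step 2 in the upper layer. Since $e^{p/2}ze^{-p/2}=z-i/2$, the vector $e^{p/2}\psi_+$ evolves between rotations with the interaction-picture generator

$$
-\tfrac12(z+Pt)\sigma_z-\tfrac12\big[(p-P)t-i/2\big]\sigma_z .
$$

The chirp cancels $Pt$, so the first term produces exactly $U_G$. The second term has norm less than one on the momenta $|p-P|\le\ell+b/2$ that occur. By Duhamel's formula it causes a relative error $O(b)$, *whatever the strength of the pulses*. Also $\|e^{p/2}\psi_+(0)\|^2$ lies between $E/3$ and $2E$. By (7), the upper layer thus contributes to $s_z$ an amount $s_+$ with

$$
|s_+|\ge\big[c\,n^{-1/2}(\ln n)^{-3/2}-Cb\big]E .\tag{9}
$$

We do not know how the mask affects the spins of the lower layer, but step 3 makes this irrelevant. The two layers remain disjoint in momentum. Up to $O(\ell/P)=O(\ell^{-2})$, the operator $R'$ is the identity on the upper layer and reverses $\sigma_z$ on the lower one. The part between the layers contributes $O(e^{-\ell/2}E)$, cross terms included. The two choices in step 3 therefore give values of $s_z$ whose mean is $s_++O(bE)$.

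Since $n^{-1/2}\sim\ell^{-1.05}$ while $b=\ell^{-1.1}$, the first term of (9) dominates for large $S$, and the claim follows. The square root in (6) is essential here: a gain of order $1/n$ would be smaller than $b$.

During step 2 we have $\dot E\le bE$, so $\ln E$ grows by at most $b^2$. Step 4 replaces $E$ by

$$
E\cosh(t_2/2)-|\mathbf s|\sinh(t_2/2)\le E\sqrt{1-4b^2}\le Ee^{-2b^2}.
$$

The cycle thus ends with $E\le e^{P-b^2}$, after a time $O(\ell^{1.6})$. Starting from $P=P_0$, at most $P_0\ell^{2.2}$ cycles bring $P$ below $\ell^3$. Adding up the durations and the omitted norms, we obtain:

> **(B)** A known state with $|p|\le P_0\le2S$, of any spatial extent, can be brought in a time at most $P_0\ell^4$ to within $S^{-8}$ of a state with $|p|\le Q\equiv2\ell^3$.

This does not conflict with Liouville's theorem, because the pulse is tailored to one pure state.

Suppose now that a normalized state $\psi$ is to be converted into a normalized target $\phi$, and that both satisfy

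$$
\lambda_z+\lambda_p\le\eta\quad\text{for the box}\quad|z|\le S^2,\ \ |p|\le S .\tag{10}
$$

We may assume $\eta<1/2$, since the bound (12) below is otherwise trivial. Replace each state by the normalized version of its approximant in (3). This costs $2\eta$ per state, plus a negligible amount, and leaves negligible leaks from the doubled box. The conversion has five stages:

1. Compress the momenta to $|p|\le Q$, using (B).
2. Fold the packet onto itself, and compress again, until $|z|\le S^{1/20}$.
3. Convert the remaining state into a Gaussian.
4. Remove the curvature of its wave front, reaching a real state $r$ that does not depend on $\psi$.
5. Design stages 1–4 for $\phi^*$, and play that pulse backward with $V\to V^*$.

Stage 1 lasts at most $2S\ell^4$. By (2), it leaves the atom within $|z|\le CS^2\ell^8$.

In stage 2 we label the two halves of the packet by spin and push them together, as in magneto-optical cooling [15], with (B) taking over the role of optical pumping. We need a trigonometric polynomial $\Theta(\theta)$ of degree $O(\ell)$, bounded by one and within $2e^{-\ell}$ of $\pm1$ on $\pm[\pi/4,3\pi/4]$. By Hoeffding's inequality, one example is the mean majority vote of an odd number $q\ge4\ell$ of independent signs, each with mean $\sin\theta$.

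Let the current box be $|z|\le L$, $|p|\le Q$, with $L\ge S^{1/20}$, and put $L'=L+1$. A fold is the following product, realized exactly by (4):

- $D(4Q,0)$ moves the two spin components to the momenta $\pm[Q,3Q]$.
- The rotation with profile $\Theta(\pi p/4Q)$ turns both spins up. It shifts positions by less than one.
- The rotation with profile $\Theta(3\pi z/4L')$ leaves spin up only in $[-L'/3,L']$ and spin down only in $[-L',L'/3]$. It shifts momenta by less than one.
- $D(0,2L'/3)$ brings both components into $|z|\le2L'/3$.

The fold lasts $O(\sqrt L)$ and leaves $|p|\le3Q+1$. We then restore $|p|\le Q$ by (B), in a time $O(\ell^7)$. By (2), the free flight of the fold and this compression together add $O(Q\sqrt L+\ell^{14})$ to the extent. The new extent is therefore at most $3L/4$.

The durations of the folds are bounded by a geometric series, so the $O(\ell)$ rounds last $O(S\ell^4)$ in total. Each round adds $O(S^{-8})$ to $\lambda_p$ and $O(\lambda_p+S^{-8})$ to $\lambda_z$. Both leaks end below $S^{-7}$.

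For stage 3 we use the Fock basis of $\hat a=(z+ip)/\sqrt2$. The marginals of the Husimi distribution are Gaussian smoothings of the position and momentum densities. Its weight in the region $(z^2+p^2)/2>\nu\equiv2S^{1/10}$ is therefore $O(S^{-14})$. This weight is a sum over Fock levels. In level $j$ the variable $(z^2+p^2)/2$ has a gamma distribution with median greater than $j$. Hence the levels above $\nu$ have total norm $O(S^{-7})$.

The remaining levels are emptied from the top, following Law and Eberly [2]. A rotation turns the spin of the highest level $j$ down and sets its phase. A Jaynes–Cummings pulse $e^{-i\theta(\hat a\sigma_++\hat a^\dagger\sigma_-)}$ with $\theta\le\pi/2$ then transfers it to level $j-1$.

Since $\hat a\sigma_++\hat a^\dagger\sigma_-=(z\sigma_x-p\sigma_y)/\sqrt2$, we replace each such pulse by $I=\lceil S^{3/4}\rceil$ pairs of small displacements. On levels up to $\nu$, Taylor's formula bounds the error of one pair by $C\nu/I^2$. The ideal evolution stays within these levels, so the total error is at most $C\nu^2/I=O(S^{-0.55})$. By (4) the duration is at most $C\nu^2I=O(S^{0.95})$, which we pad to exactly $S$. The motional state is then $e^{-iSp^2/2}|0\rangle$, where $|0\rangle$ is the Fock vacuum.

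Stage 4 uses a dressed-state potential [16] as a lens. Turn the spin along $+x$ and apply the constant field $V=\Omega=S^2/4$. Let $e(z)$ be the real normalized upper eigenvector of $\Omega\sigma_x-z\sigma_z/2$. It obeys $|e'|\le C/\Omega$ and $|e''|\le C/\Omega^2$.

Let $g(z,t)$ be our Gaussian evolved with $p^2/2+z^2/2S^2$. Energy conservation gives $\|g'\|\le C$, $\|zg\|\le CS$, and, since $g$ is Gaussian, $\|z^4g\|\le CS^4$. The trial state $e^{-i\Omega t}g\,e$ satisfies the Schrödinger equation up to a remainder of norm

$$
\Big\|\Big(\sqrt{\Omega^2+z^2/4}-\Omega-\frac{z^2}{2S^2}\Big)g\,e-g'e'-\frac{g\,e''}{2}\Big\|
\le C\Big(\frac{S^4}{\Omega^3}+\frac1\Omega\Big)=O(S^{-2}).\tag{11}
$$

The correlation $\langle zp+pz\rangle$ of $g$ oscillates about zero at frequency $2/S$, so it vanishes at some time $t\le\pi S/2$. We stop then, when $g$ is real up to a phase. The error accumulated from (11) is $O(1/S)$, and so is the error of replacing $e(z)$ by $e(0)$ at both ends. A rotation about $x$ removes the overall phase and leaves a fixed real state $r$.

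For stage 5, let $U'$ be the propagator that takes $\phi^*$ close to $r$. By (1), the reversed and conjugated pulse generates the transpose $U'^{\,\mathsf T}$. Because $r$ is real, $\|U'^{\,\mathsf T}r-\phi\|=\|U'\phi^*-r\|$.

Collecting the errors, we arrive at the main result. *For any two states satisfying (10), there is a pulse $V(t)$ whose propagator $U$ and duration $T$ obey*

$$
\boxed{\;\|U\psi-\phi\|\le4\eta+S^{-1/2},\qquad T\le C\,S\ln^4S .\;}\tag{12}
$$

After enlarging $C$, this holds for all $S\ge2$, because a small box lies inside a larger one. The target includes the internal state. It is reached with probability at least $1-(4\eta+S^{-1/2})^2$, without any selection of events.

Let us compare (12) with the limit (2). Start from a unit Gaussian at rest in our frame. After any pulse with $T\le S$, however strong, its leaks from the box (10) are negligible. A target whose leaks add up to $\eta$ is therefore missed by at least $\eta/2$, up to a negligible term. So, for each individual target, the smallest box that holds it to the desired accuracy fixes the preparation time up to the logarithmic factor. The fine structure of the wave function costs at most this factor.

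A different launch velocity cannot improve the scaling. A superposition of two packets at $p=\pm S/2$ still requires $T\ge S-O(\ell)$.

In ordinary units, states within $|z|\le X$ and $|p|\le P$ are connected in a time

$$
T\le C\,T_{\rm cl}\ln^4\frac{T_{\rm cl}}{t_0},\qquad
T_{\rm cl}=\frac PF+\sqrt{\frac{MX}{F}},\qquad t_0=\Big(\frac{\hbar M}{F^2}\Big)^{1/3},
$$

provided $T_{\rm cl}\ge2t_0$. The box (10) contains $N=2S^3/\pi$ cells of area $2\pi\hbar$, so $T=O(t_0N^{1/3}\ln^4N)$. This is compatible with the $\sqrt N$ bound of Ref. [5], because free flight shears phase space at no cost in force.

In summary, the resolution $\hbar/FT$ that Ref. [6] achieves for a small, selected fraction of the atoms is available, up to a logarithmic factor, with probability approaching one. It is available for every initial and target state that the force can span in the time $T$.

To give a sense of scale, take the argon parameters of Ref. [6], with $F/\hbar=2\pi\times10^9$ Hz/cm. Our units of length and time are then 136 nm and 11.7 μs. For $S=30$ the box has $X\approx120$ μm and $\hbar/P\approx4.5$ nm, and it holds about $1.7\times10^4$ cells. Its transport scale $St_0$ is 0.35 ms, whereas spending $t_0$ on each cell would take 0.2 s.

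These figures illustrate the scaling and are not guaranteed durations. The constant $C$ produced by our proof is far too large for direct use, and we have not bounded the laser power or the sensitivity to errors. Whether the factor $\ln^4S$ can be removed remains open.

---

[1] K. Vogel, V. M. Akulin, and W. P. Schleich, Phys. Rev. Lett. **71**, 1816 (1993).

[2] C. K. Law and J. H. Eberly, Phys. Rev. Lett. **76**, 1055 (1996).

[3] A. Eickbusch *et al.*, Nat. Phys. **18**, 1464 (2022).

[4] S. Zhou and A. Lucas, arXiv:2608.07696.

[5] J. Furches and C. Ortiz Marrero, arXiv:2612.37973.

[6] M. Olshanii, N. Dekker, C. Herzog, and M. Prentiss, arXiv:quant-ph/9811021.

[7] J. E. Thomas, Opt. Lett. **14**, 1186 (1989).

[8] P. B. Wigley *et al.*, arXiv:1412.6854.

[9] M. Nest, Y. Japha, R. Folman, and R. Kosloff, Phys. Rev. A **81**, 043632 (2010).

[10] K. Beauchard and E. Pozzoli, "Small-time approximate controllability of bilinear Schrödinger equations and diffeomorphisms" (2025); E. Pozzoli, arXiv:2605.23665.

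[11] J. Pauly, P. Le Roux, D. Nishimura, and A. Macovski, IEEE Trans. Med. Imaging **10**, 53 (1991).

[12] D. Motlagh and N. Wiebe, arXiv:2308.01501, Theorems 3 and 4.

[13] S. van der Meer, Rev. Mod. Phys. **57**, 689 (1985); M. G. Raizen *et al.*, Phys. Rev. A **58**, 4757 (1998).

[14] J. E. Littlewood, Q. J. Math. **1**, 164 (1930); N. Alon and J. H. Spencer, *The Probabilistic Method* (Wiley), Sec. 2.5.

[15] M. G. Raizen *et al.*, arXiv:1309.5733.

[16] O. Zobay and B. M. Garraway, Phys. Rev. Lett. **86**, 1195 (2001).
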